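# Algebraic standing waves of the double power NLS are always unstable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the zero-frequency ground state of the nonlinear Schrödinger equation with competing powers is orbitally unstable, in every dimension and for all energy-subcritical exponents. Instability was known when the slope of the mass curve at zero frequency is negative, and that condition had been conjectured to be sharp. When the slope is positive, we show that the ground state is metastable and slowly leaks mass. We also find the exact order of its lifetime under radial perturbations. The results hold for a general class of nonlinearities.

## 1. Introduction

### 1.1. The problem and earlier results

Consider

$$i\partial_tu+\Delta u=|u|^{p-1}u-|u|^{q-1}u,\qquad x\in\mathbb R^N,\qquad 1<p<q<\tfrac{N+2}{(N-2)_+}.\tag{1}$$

For each $\omega\ge0$ there is a standing wave $e^{i\omega t}\phi_\omega$ whose profile is a positive, radial, decreasing ground state. Put $M(\omega)=\frac12\|\phi_\omega\|_2^2$. For $\omega>0$ the wave is stable if $M'(\omega)>0$ and unstable if $M'(\omega)<0$ [GSS]. The stationary solution $\phi=\phi_0$ decays only algebraically. Its linearization has no spectral gap, so this theory does not apply.

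The known results on $\phi$ are due to Fukaya and Hayashi.

- In [FH1] they proved instability by blow-up for $q\ge1+4/N$. For $q<1+4/N$ they proved instability if $q>\frac{16+N^2+6N-pN(N+2)}{N(N+2-(N-2)p)}$.
- In [FH2] they proved instability for $N=1$, $q<5$ and $M'(0+)\in[-\infty,0)$. By [H, KLT], $M'(0+)$ has the sign of $7-2p-q$.
- In [FH3] they treated $N\ge2$ with $\phi\in L^2$. They constructed $\eta=\lim_{\omega\downarrow0}\partial_\omega\phi_\omega$ and proved instability when the slope $\sigma=\int\eta\phi$ lies in $[-\infty,0)$.

The case of nonnegative slope remained open. In [FH2], and again in [FH3], the negative slope condition is expected to be sharp. Indeed, for $N=1$ and $2p+q\le7$ every standing wave with $\omega>0$ is stable [KLT]. Algebraic decay alone does not force instability either: the algebraic soliton of the derivative NLS is stable [SWY]. On the other hand, Micallef, Afanasjev, Kivshar and Love [MAKL] conjectured, with numerical support in one dimension, that the algebraic solitons of (1) are unstable even when the neighbouring solitons are stable.

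We prove the latter prediction in all dimensions. In particular, the negative slope condition is not sharp.

### 1.2. Results

We treat the more general equation

$$i\partial_tu+\Delta u=f(u),\qquad f(e^{i\vartheta}s)=e^{i\vartheta}f(s).\tag{2}$$

With $p,q$ as in (1), we assume:

**(F)** $f\in C^1[0,\infty)\cap C^\infty(0,\infty)$ is real, $f(0)=f'(0)=0$, $s^{2-p}f''(s)\to p(p-1)$ as $s\downarrow0$, and $|f'(s)|\le C(1+s^{q-1})$.

Equation (2) is locally well posed in $H^1$, and a solution continues while its $H^1$ norm stays bounded [C]. It conserves $\|u\|_2$ and

$$E(u)=\int\tfrac12|\nabla u|^2+F(|u|),\qquad F(s)=\int_0^sf.$$

The energy is defined on $\mathcal X=\{u\in L^{p+1}:\nabla u\in L^2\}$. When $N=1$, "radial" means even.

Let $\phi$ be a positive, radial, decreasing solution of $\Delta\phi=f(\phi)$ that tends to zero at infinity. Let $\mathcal H$ be the space of real radial functions with

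$$\|h\|_{\mathcal H}^2=\int|\nabla h|^2+\langle x\rangle^{-2}h^2<\infty.$$

Put $L=-\Delta+f'(\phi)$, $Q(g,h)=\int\nabla g\cdot\nabla h+f'(\phi)gh$ and $Q(h)=Q(h,h)$. We make the usual assumption for a ground state:

**(H)** On $\mathcal H$, the form $Q$ has Morse index one and trivial kernel.

By Lemma 4, (H) holds for (1) for all $N,p,q$. When $N=1$ it holds for every $f$ satisfying (F).

**Theorem 1 (instability).** *Assume (F) and (H). Then $\phi$ is orbitally unstable. More precisely, there are $\varepsilon_*>0$, radial data $u_{0,n}\in C_c^\infty$ and times $t_n>0$ such that $u_{0,n}\to\phi$ in $\mathcal X$, also in $H^1$ if $\phi\in L^2$, and the solutions satisfy*

$$\inf_{y\in\mathbb R^N}\big\||u_n(t_n)|-\phi(\cdot-y)\big\|_{p+1}\ge\varepsilon_*.$$

*In particular, the algebraic standing wave of (1) is unstable for all $N,p,q$. For (1) with $\phi\in L^2$, the data $(1-\delta)\phi$ escape in this sense for every small $\delta>0$.*

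Now suppose $|x|\phi\in L^2$. There is then a unique $\eta\in\mathcal H$ with $L\eta=-\phi$ (see Section 2), and we put $\sigma=\int\eta\phi$. This is the slope of [FH2, FH3]: their solution of $L\eta=-\phi$ is $O(\langle x\rangle^2\phi)$, so it belongs to $\mathcal H$. Define

$$\operatorname{dist}(u)=\inf_{\vartheta,y}\|u-e^{i\vartheta}\phi(\cdot-y)\|_{H^1},\qquad \mathsf T(\delta)=\frac{\delta^{N/2}}{\phi(\delta^{-1/2})^2}.$$

If $p<N/(N-2)_+$, Lemma 3 gives

$$\mathsf T(\delta)\asymp\delta^{-\left(\frac2{p-1}-\frac N2\right)}.$$

**Theorem 2 (sharp lifetime for positive slope).** *Assume (F), (H), $|x|\phi\in L^2$ and $\sigma>0$. There are $\delta_0,\varepsilon_*,c,C>0$ such that the following holds for every radial $u_0$ with $\|u_0-\phi\|_{H^1}\le\delta\le\delta_0$.*

*(a) The solution exists and satisfies $\operatorname{dist}(u(t))\le C\sqrt\delta$ for $|t|\le c\,\mathsf T(\delta)$.*

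*(b) If $E(u_0)\le E(\phi)$ and $\mu:=\|\phi\|_2^2-\|u_0\|_2^2>0$, then $\operatorname{dist}(u(t))\ge\varepsilon_*$ at some time $0<t\le C\,\mathsf T(\mu)$.*

*(c) If $E(u_0)<E(\phi)$, then $\int\phi|u_0|\ne\int\phi^2$. If $\int\phi|u_0|>\int\phi^2$, the solution is global and $\operatorname{dist}(u(t))\le C\sqrt\delta$ for all $t$. If $\int\phi|u_0|<\int\phi^2$, it reaches distance $\varepsilon_*$ in both time directions.*

*Consequently, the shortest time in which a radial perturbation of size $\delta$ reaches distance $\varepsilon_*$ is comparable to $\mathsf T(\delta)$.*

For example, take $N=1$, $p=3/2$ and $q=2$, so that $\phi=(5/6+x^2/20)^{-2}$. The solution starting at $(1+\delta)\phi$ stays near the orbit forever. The solution starting at $(1-\delta)\phi$ leaves after a time of order exactly $\delta^{-7/2}$. Section 7 shows that positive slope occurs in every dimension.

### 1.3. The method

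The classical instability argument [SS, GSS] needs a direction $\psi$ with $Q(\psi)<0$ that preserves mass, meaning $\int\psi\phi=0$. When $\sigma>0$ there is no such direction.

We take a negative direction with $\int\psi\phi>0$ and still realize it by transporting the density $\phi^2$, letting the missing mass pass through infinity. The transport field then equals $r^{1-N}\phi^{-2}$ for large $r$, which grows faster than linearly. We use this field as a virial weight. In the tail the equation is defocusing, and the virial expression is convex in $|u|^2$ with vanishing first variation at $\phi^2$. The tail therefore contributes with a good sign, even when $u/\phi$ is far from constant. Cutting the weight off at radius $R$ costs only $O(R^{-2})$.

Superlinear virial weights were used to bound trapped mass in [T, LL]. Convexity in the density is classical [BBL]. Transport fields appear in a static second-variation computation in [L]. Coupling a virial estimate to a mass flux is in the spirit of [MR].

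Integrals are over $\mathbb R^N$ with respect to $dx$ unless indicated otherwise, and $r=|x|$. We fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

## 2. The ground state

Put

$$\alpha=\frac2{p-1},\quad\gamma=\max(\alpha,N-2),\quad\ell=\gamma(\gamma+2-N),\quad\kappa=\gamma-\frac N2,\quad\beta=-\frac{\phi'}\phi.$$

A dot denotes $r\partial_r$.

**Lemma 3.** *As $r\to\infty$, we have $r^2\phi^{p-1}\to\ell$. Moreover, $y=r\beta$ satisfies $y\to\gamma$, $\dot y\to0$ and $\ddot y\to0$.*

*Proof.* For large $r$ we have $\phi''\ge\Delta\phi\ge\phi^p/2$. Multiplying by $\phi'$ and integrating to infinity gives $\phi'^2\ge\phi^{p+1}/(p+1)$. Hence $w=r^\alpha\phi$ is bounded. It solves

$$\ddot w+(N-2-2\alpha)\dot w+\alpha(\alpha+2-N)w=(1+o(1))w^p.$$

If $w$ had no limit, evaluation at local maxima and minima would give

$$(\limsup w)^{p-1}\le\alpha(\alpha+2-N)\le(\liminf w)^{p-1},$$

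which is absurd. So $z=r^2f(\phi)/\phi$ has a finite limit $\ell'\ge0$.

Next, $y\ge0$ solves $\dot y=y^2-(N-2)y-z$. It is bounded, since otherwise it would blow up at a finite radius. A level that is not a root of $y^2-(N-2)y=\ell'$ can eventually be crossed in only one direction. Hence $y$ converges, necessarily to a root $\gamma'$.

Then $\phi=r^{-\gamma'+o(1)}$, so $\gamma'\ge\alpha$. If $\ell'>0$, then $\gamma'=\alpha>N-2$. If $\ell'=0$, then $\gamma'=N-2$. In both cases $(\gamma',\ell')=(\gamma,\ell)$, and $\dot y\to0$. Finally $\dot z\to\ell(2-(p-1)\gamma)=0$, so $\ddot y\to0$. ∎

Since $2\alpha+2>N$, we have $\phi\in\mathcal X$ and $\phi,r\phi'\in\mathcal H$. By Hölder's inequality, real radial elements of $\mathcal X$ lie in $\mathcal H$. Radial $C_c^\infty$ functions are dense in $\mathcal H$, and

$$\|h\|_{\mathcal H}^2\asymp\int|\nabla h|^2+\phi^{p-1}h^2.\tag{3}$$

Here we use Hardy's inequality if $N\ge3$, and $\ell>0$ if $N\le2$. So $Q$ is a compact perturbation of a coercive form, and under (H) it defines an isomorphism $\mathcal H\to\mathcal H^*$. This gives $\eta$ when $|x|\phi\in L^2$.

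**Lemma 4.** *(H) holds for the ground state of (1). It also holds for any $f$ satisfying (F) if $N=1$.*

*Proof.* For (1), let $K(u)=\langle E'(u),u\rangle$. By [FH1, Theorem 2.1], $\phi$ minimizes $E$ on $\{u\in\mathcal X\setminus\{0\}:K(u)=0\}$. Since $K(\phi)=0$,

$$Q(\phi)=(p-1)\|\phi\|_{p+1}^{p+1}-(q-1)\|\phi\|_{q+1}^{q+1}<0.$$

Let $h\in C_c^\infty$ be real and radial with $Q(\phi,h)=0$. The implicit function theorem gives $s=O(t^2)$ with $K((1+s)\phi+th)=0$. Expanding $E$ along this curve gives $Q(h)\ge0$. By density, $Q\ge0$ on the $Q$-orthogonal complement of $\phi$. So the Morse index is one.

Suppose $h\ne0$ is in the kernel. It is a smooth radial solution of $Lh=0$, with simple zeros. If it had two positive zeros $r_1<r_2$, then $Q$ would vanish on the plane spanned by $h1_{r<r_1}$ and $h1_{r_1<r<r_2}$. Some nonzero element of this plane is $Q$-orthogonal to $\phi$, and so lies in the kernel by Cauchy–Schwarz. It has compact support, which contradicts ODE uniqueness. Thus $h$ has at most one zero.

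Testing against $\phi$ and $r\phi'$ shows that $h$ is orthogonal in $L^2$ to

$$L\phi=(p-1)\phi^p-(q-1)\phi^q\quad\text{and}\quad L(r\phi')=-2(\phi^p-\phi^q).$$

Hence $\int h\phi^p(\phi^{q-p}-a)=0$ for every $a$. Take $a$ to be the value of $\phi^{q-p}$ at the zero of $h$, or $a=0$ if there is no zero. The integrand then has one sign, a contradiction.

Now let $N=1$, with general $f$. The function $-\phi'$ is a positive solution of $Lh=0$ on $(0,\infty)$, so $Q\ge0$ on $\{h(0)=0\}$. Also $Q(|\phi'|,h)=2\phi''(0)h(0)$, with $\phi''(0)\ne0$. Thus $|\phi'|$ is a null vector outside the kernel, and $Q$ takes negative values. Finally, a kernel element has $h(0)=h'(0)=0$ and so vanishes. ∎

Define the pressure $\Pi$ by $\Pi(s^2)=sf(s)-2F(s)$. By (F), $\Pi''(s^2)\sim\frac14(p-1)^2s^{p-3}$ as $s\downarrow0$. Fix $s_0>0$ so that, for $0<s\le s_0$,

$$f(s)\asymp s^p,\quad f'(s)\asymp\Pi'(s^2)\asymp s^{p-1},\quad\Pi(s^2)\asymp s^{p+1},\quad\Pi''(s^2)>0.\tag{4}$$

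Fix $r_0\ge1$ with $\phi(r_0)\le s_0/2$.

## 3. The energy near the orbit

For radial $u\in H^1$ put

$$v=|u|-\phi,\qquad j=\operatorname{Im}(\bar uu_r),\qquad\theta=j/|u|,\qquad d^2=\|v\|_{\mathcal H}^2+\|\theta\|_2^2,$$

with $\theta=0$ where $u=0$. Then $|u_r|^2=(\partial_r|u|)^2+\theta^2$ almost everywhere. Recall that $u\mapsto|u|$ is continuous on $H^1$.

Let $\mathcal U=\{u\in H^1_{\rm rad}:\|v\|_{\mathcal X}<\varepsilon_0\}$, with $\varepsilon_0$ small. The radial inequality

$$r^{N-1}|v(r)|^{(p+3)/2}\le C\|v\|_{p+1}^{(p+1)/2}\|\nabla v\|_2$$

shows that

$$|u|\le s_0\quad\text{on }\{r\ge r_0\},\qquad u\in\mathcal U.\tag{5}$$

**Lemma 5.** *Let $\xi\in\mathcal H$ with $Q(\xi)<0$. If $\varepsilon_0$ is small enough, then for all $u\in\mathcal U$,*

$$c\big(d^2+\|v\|_{p+1}^{p+1}\big)\le E(u)-E(\phi)+C\,Q(\xi,v)^2.\tag{6}$$

*Proof.* By (H) and Cauchy–Schwarz, $Q(h)>0$ whenever $h\ne0$ and $Q(\xi,h)=0$. Since $E'(\phi)=0$,

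$$E(u)-E(\phi)=\tfrac12\|\theta\|_2^2+\tfrac12\|\nabla v\|_2^2+\int G(v),$$

where $G(v)=F(\phi+v)-F(\phi)-f(\phi)v$. By (4) and (5), $G(v)\asymp\phi^{p-1}v^2+|v|^{p+1}$ for $r\ge r_0$. With (3) and Sobolev's inequality, this gives

$$\|v\|_{\mathcal H}^2+\|v\|_{p+1}^{p+1}\lesssim\|\nabla v\|_2^2+\int_{r>r_0}G(v)+\int_{r<r_0}v^2.\tag{7}$$

If the lemma fails, there are $v_n\to0$ in $\mathcal X$ with $a_n^2:=\|v_n\|_{\mathcal H}^2+\|v_n\|_{p+1}^{p+1}>0$ and

$$\tfrac12\|\nabla v_n\|_2^2+\int G(v_n)+n\,Q(\xi,v_n)^2\le a_n^2/n.\tag{8}$$

Along a subsequence, $v_n/a_n\to h$ weakly in $\mathcal H$, strongly in $L^2_{\rm loc}$ and almost everywhere.

On $\{r<r_0\}$ we have $|G(v)-\frac12f'(\phi)v^2|\le\epsilon v^2+C_\epsilon|v|^{q+1}$ for every $\epsilon>0$. Hence

$$a_n^{-2}\int_{r<r_0}G(v_n)\to\tfrac12\int_{r<r_0}f'(\phi)h^2.$$

On $\{r>r_0\}$ Fatou's lemma applies. So (8) gives $Q(\xi,h)=0$ and $Q(h)\le0$, whence $h=0$. Then (8) shows that the right side of (7) is $o(a_n^2)$, a contradiction. ∎

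By continuity, (6) has the following consequence.

**Trapping.** There is $a_0>0$ such that a solution with $u_0\in\mathcal U$ and $E(u_0)-E(\phi)\le a_0^2$ exists and stays in $\mathcal U$ for as long as $|Q(\xi,v(t))|\le a_0$.

Indeed, (6) then improves $\|v\|_{\mathcal X}<\varepsilon_0$ to $\|v\|_{\mathcal X}\le\varepsilon_0/2$. Together with mass conservation, it also bounds $\|u\|_{H^1}$.

**Lemma 6.** *Assume $|x|\phi\in L^2$. If $u\in H^1$ is radial and $d\le1$, then*

$$\operatorname{dist}(u)^2\le\big|\|u\|_2^2-\|\phi\|_2^2\big|+Cd.$$

*If $d=0$, then $u=e^{i\vartheta}\phi$ for some $\vartheta$.*

*Proof.* Let $a=u(r_0)/\phi(r_0)$ and $h=u-a\phi$. Then $h(r_0)=0$, $|a|=1+O(d)$, and

$$\int|h_r+\beta h|^2=\int(v_r+\beta v)^2+\theta^2\le Cd^2.$$

On $\{r<r_0\}$ apply Poincaré's inequality to $h/\phi$. On $\{r>r_0\}$ use (3) and the identity

$$\int_{r>r_0}|h_r+\beta h|^2=\int_{r>r_0}|h_r|^2+\frac{f(\phi)}\phi|h|^2.$$

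This gives $\|h\|_{\mathcal H}\le Cd$, with the norm extended to complex functions. So $\|e^{-i\vartheta}u-\phi\|_{\mathcal H}\le Cd$ for some $\vartheta$. Finally,

$$\|e^{-i\vartheta}u-\phi\|_2^2=\|u\|_2^2-\|\phi\|_2^2-2\operatorname{Re}\int\phi\,(e^{-i\vartheta}u-\phi),$$

and the last term is $O(d)$ because $\langle x\rangle\phi\in L^2$. ∎

## 4. The virial inequality

### 4.1. An exact identity

Let $b(r)x/r$ be a smooth vector field with $b^{(i)}=O(r^{-i})$ at infinity for $0\le i\le3$. Its divergence is $D=b'+(N-1)b/r$. Radial $H^1$ solutions satisfy the standard localized virial identity

$$\frac d{dt}\int bj=V_b(u):=\int2b'|u_r|^2-\tfrac12(\Delta D)|u|^2+D\,\Pi(|u|^2).\tag{9}$$

For $H^2$ solutions this follows by integration by parts. It extends to $H^1$ by persistence of regularity and continuous dependence [C, Chapters 4 and 5].

For a smooth $g(r)$ with $g=O(1/r)$ and $g'=O(1/r^2)$, put

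$$A_g=-\tfrac12\Delta D+2r^{1-N}(r^{N-1}b'g)'-2b'g^2.$$

Completing the square gives, for $w\in\mathcal H$,

$$\int_\Omega2b'w_r^2-\tfrac12(\Delta D)w^2=\int_\Omega2b'(w_r+gw)^2+A_gw^2.\tag{10}$$

We use this for $\Omega=\mathbb R^N$ with $g=\beta$, and for $\Omega=\{r>R_0\}$ when $w(R_0)=0$.

Define

$$\psi_b=b\phi'+\tfrac12D\phi=\frac{(r^{N-1}\phi^2b)'}{2r^{N-1}\phi},\qquad W=A_\beta+D\,\Pi'(\phi^2).$$

Let $w$ be smooth, positive, radial and equal to $\phi$ outside a compact set. Integration by parts gives

$$V_b(w)=2\int(-\Delta w+f(w))\big(bw_r+\tfrac12Dw\big).$$

So $V_b(\phi)=0$, and the derivative of $V_b$ at $\phi$ in a radial direction $h\in C_c^\infty$ is $2\int hL\psi_b$. By (10) with $g=\beta$, the same derivative is $2\int W\phi h$. Therefore

$$W=L\psi_b/\phi.\tag{11}$$

Subtracting $V_b(\phi)=0$ from $V_b(u)$ and using (10), we obtain

$$V_b(u)=\int2b'\big[(v_r+\beta v)^2+\theta^2\big]+D\,\mathcal G+W(|u|^2-\phi^2),\tag{12}$$

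where

$$\mathcal G=\Pi(|u|^2)-\Pi(\phi^2)-\Pi'(\phi^2)(|u|^2-\phi^2).$$

By (4) and (5), $\mathcal G\ge0$ on $\{r\ge r_0\}$ for $u\in\mathcal U$.

### 4.2. The weight

Put

$$B(r)=r^{1-N}\phi(r)^{-2},\qquad\tau(r)=B(r)/r.$$

Thus $\mathsf T(\delta)=\tau(\delta^{-1/2})$. By Lemma 3, $rB'/B\to2\kappa+1$, and $B^{(i)}=O(Br^{-i})$ for $i\le3$. In particular, $\tau(aR)\asymp\tau(R)$ as $R\to\infty$ for each fixed $a>0$.

Call a real radial $\psi\in C_c^\infty$ *admissible* if $Q(\psi)<0$ and one of the following holds:

- **Type 0:** $\int\psi\phi=0$.
- **Type 1:** $\kappa\ge1$ and $\int_0^\infty\psi\phi\,r^{N-1}dr=\frac12$.

**Proposition 7.** *Let $\psi$ be admissible. There are $R_0,c,C>0$ and weights $b_R$ as in §4.1, defined for $R\ge2R_0$, such that for all $u\in\mathcal U$,*

$$V_{b_R}(u)\ge2Q(\psi,v)-Cd^2-CR^{-2}+c\,\frac{\tau(R)}R\int_{R/2<r<R}|j|.\tag{13}$$

*For type 0 the last term is omitted. For type 1,*

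$$|b_R(r)|\le C\tau(R)\min(r,R),\qquad\lim_{R\to\infty}\frac{b_R(r)}{\tau(R)}=0\ \text{ for each }r.\tag{14}$$

*Proof.* Choose $R_0\ge r_0$ with $\operatorname{supp}\psi\subset\{r<R_0\}$, and set

$$b_\infty(r)=2B(r)\int_0^r\psi\phi\,s^{N-1}ds=\frac{2r}{\phi(r)^2}\int_0^1(\psi\phi)(tr)\,t^{N-1}dt.$$

This defines a smooth vector field with $\psi_{b_\infty}=\psi$. We will take $b=b_R$ equal to $b_\infty$ on $[0,R]$. By (11), $W=L\psi/\phi$ there. In particular, $W=0$ on $[R_0,R]$.

*Step 1: the core.* On $\{r<R_0\}$ we have $|\mathcal G|\le C(v^2+|v|^{q+1})$ and

$$W(|u|^2-\phi^2)=2vL\psi+Wv^2.$$

So this region contributes $2Q(\psi,v)+O(d^2)$ to (12). For type 0, $b_\infty$ vanishes on $[R_0,\infty)$, and we finish by taking $b_R=b_\infty$.

*Step 2: truncation.* For type 1, $b_\infty=B$ on $[R_0,\infty)$. Enlarge $R_0$ so that $rB'/B\ge2$ there. We continue $b$ beyond $R$ in one of two ways.

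If $\ell>0$, let

$$b'=\chi(r/R)B'+(1-\chi(r/R))\,RB(R)r^{-2}.$$

Then $b'\asymp RB(R)r^{-2}$ for $r\ge R$.

If $\ell=0$, let

$$\frac{rb'}b=k(r):=\chi\big(1+\epsilon\log(r/R)\big)\frac{rB'}B\qquad(r\ge R_0).$$

Here $\epsilon>0$ is a small constant, fixed in Step 4 independently of $R$. Then $b$ is constant for $r\ge e^{1/\epsilon}R$.

In both cases $b'\ge0$ on $[R_0,\infty)$. For $r\ge R/2$ we have, uniformly in $R$,

$$b\asymp B(R),\qquad b'+r|b''|+r^2|b'''|\lesssim D\lesssim B(R)/r.$$

Since $\tau$ increases to infinity on $[R_0,\infty)$, (14) follows. From the definition of $W$, Lemma 3 and the monotonicity of $B$, we also get

$$|W|\le CDr^{-2}\quad(r\ge R),\qquad\int_{r>R/2}Dr^{-2}\phi^2\lesssim B(R)\int_{R/2}^\infty\frac{dr}{r^3B(r)}\lesssim R^{-2}.\tag{15}$$

On the annulus $R/2<r<R$, each of $b'$, $D$ and $b/r$ is comparable to $\tau(R)$. Also $\theta^2+R^{-2}|u|^2\ge2|j|/R$. So it suffices to prove

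$$\begin{aligned}\mathcal E&:=\int_{r>R_0}2b'(v_r+\beta v)^2+D\mathcal G+W(|u|^2-\phi^2)\\&\ge c\,\frac{\tau(R)}{R^2}\int_{R/2<r<R}|u|^2-CR^{-2}.\end{aligned}\tag{16}$$

*Step 3: the case $\ell>0$.* Here $\phi^{p-1}\asymp r^{-2}$ for $r\ge R_0$. By (4),

$$\mathcal G\ge c|u|^{p+1}-C\phi^{p-1}|u|^2-C\phi^{p+1}.$$

Young's inequality then gives, for any $K>0$,

$$\mathcal G\ge Kr^{-2}|u|^2-C_Kr^{-2}\phi^2.$$

Use this on $\{r>R/2\}$, with $K$ larger than the constant in the bound for $W$ in (15). On $\{R_0<r<R/2\}$ use $\mathcal G\ge0$. Then (15) gives (16).

*Step 4: the case $\ell=0$.* Here $\gamma=N-2$. So $\kappa\ge1$ means $N\ge6$, and $rB'/B\to N-3$. Take $g=(N+k-3)/(2r)$. From $b'=kb/r$ and $D=(N+k-1)b/r$ we compute

$$\begin{aligned}\frac{r^3}bA_g&=\tfrac k2(N+k-3)^2-\tfrac12(N+k-1)(k-1)(N+k-3)+O(|\dot k|+|\ddot k|)\\&=\tfrac12(N+k-3)(N-1-k)+O(|\dot k|+|\ddot k|).\end{aligned}$$

For $R_0$ large we have $0\le k\le N-\frac52$, so the main term is at least $9/4$. By Lemma 3, the error is uniformly small when $R_0$ is large and $\epsilon$ is small. Fix them so that $A_g\ge br^{-3}$ on $[R_0,\infty)$.

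Let $a=|u(R_0)|/\phi(R_0)$, which is bounded by (5), and let $h=|u|-a\phi$. Then $h(R_0)=0$ and $h_r+\beta h=v_r+\beta v$. On $\{r>R_0\}$ we have $W\ge A_\beta$. Applying (10) once with $\beta$ and once with $g$ gives

$$\int_{r>R_0}2b'(h_r+\beta h)^2+Wh^2\ge\int_{r>R_0}A_gh^2\ge\int_{r>R_0}br^{-3}h^2.$$

The remainder $W(|u|^2-\phi^2-h^2)$ vanishes on $[R_0,R]$. For $r>R$ its absolute value is at most

$$Cbr^{-3}(|h|\phi+\phi^2)\le\tfrac12br^{-3}h^2+Cbr^{-3}\phi^2.$$

Since $\mathcal G\ge0$ and $D\asymp b/r$, (15) yields

$$\mathcal E\ge\tfrac12\int_{r>R_0}br^{-3}h^2-CR^{-2}.$$

On the annulus use $h^2\ge\frac12|u|^2-a^2\phi^2$ and (15) once more. This proves (16). ∎

From now on we write $I_R=\int b_Rj$.

## 5. Proof of Theorem 1

**An admissible direction exists.** Choose $\xi\in\mathcal H$ with $Q(\xi)<0$. Since $Q(|\xi|)=Q(\xi)$, we may assume $\xi\ge0$. For (1), take $\xi=\phi$. Approximate $\xi$ by a nonnegative radial $\psi\in C_c^\infty$ so that

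$$Q(\psi)<0,\qquad Q(\psi,\xi)<0.$$

If $\kappa\ge1$, a positive multiple of $\psi$ is of type 1.

If $\kappa<1$, take a nonzero $0\le\zeta\in C_c^\infty(1,2)$ and put $h_R=\tau(R)\zeta(r/R)\phi$. Then

$$\int h_R\phi\asymp1,\qquad\|h_R\|_{\mathcal H}^2\lesssim\tau(R)R^{-2}=R^{2\kappa-2+o(1)}\to0.$$

Subtracting a bounded multiple of $h_R$, with $R$ large, makes $\psi$ of type 0 and preserves both strict inequalities.

**Escape.** For an admissible $\psi$ put

$$\lambda(u)=2Q(\psi,v)=2\int vL\psi,$$

and take $\mathcal U$ as in Lemma 5 for the direction $\psi$.

**Proposition 8.** *There is $\lambda_*>0$ with the following property. If $u_0\in\mathcal U$, $E(u_0)<E(\phi)$ and $0<\lambda(u_0)<\lambda_*$, then $\lambda(u(t))=\lambda_*$ at some positive time and at some negative time.*

*Proof.* Take $\lambda_*$ small. As long as $|\lambda|\le\lambda_*$, the solution exists and stays in $\mathcal U$ by trapping. By (6),

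$$d\le C|\lambda|,\qquad|\lambda|\ge\nu:=c\sqrt{E(\phi)-E(u_0)}>0.$$

By continuity, $\lambda\ge\nu$. For $\lambda_*$ small and $R$ large depending on $\nu$, (9) and (13) give

$$I_R'\ge\tfrac12\lambda-CR^{-2}\ge\tfrac14\nu.$$

But $|I_R|\le\|b_R\|_\infty\|u_0\|_2\,d$ is bounded. So $\lambda$ reaches $\lambda_*$ in finite time. For negative times, apply this to $\bar u(-t)$. ∎

We next check that a lower bound on $\lambda$ separates $u$ from the whole orbit:

$$u\text{ radial},\ \lambda(u)\ge a>0\quad\Longrightarrow\quad\inf_y\big\||u|-\phi(\cdot-y)\big\|_{p+1}\ge\varepsilon(a)>0.\tag{17}$$

Indeed, suppose $\||u_n|-\phi(\cdot-y_n)\|_{p+1}\to0$. Since $|u_n|$ is even, $\|\phi(\cdot-y_n)-\phi(\cdot+y_n)\|_{p+1}\to0$. This forces $y_n\to0$, so $v_n\to0$ in $L^{p+1}$. As $L\psi\in C_c^\infty$, we get $\lambda(u_n)\to0$.

**The data.** For small $\delta>0$, the function $\phi-\delta\psi$ is positive and satisfies

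$$\lambda=-2\delta Q(\psi)>0,\qquad E=E(\phi)+\tfrac12\delta^2Q(\psi)+o(\delta^2)<E(\phi).$$

As $\rho\to\infty$, the functions $\chi(r/\rho)(\phi-\delta\psi)$ converge to it in $\mathcal X$, and in $H^1$ if $\phi\in L^2$. For large $\rho$ they satisfy the hypotheses of Proposition 8. Letting $\delta\to0$ and using (17) proves the instability.

For (1) with $\phi\in L^2$, the datum $(1-\delta)\phi$ has $\lambda=-2\delta Q(\psi,\phi)>0$. It also has $E<E(\phi)$, because $Q(\phi)<0$. So Proposition 8 applies to it as well. ∎

## 6. Proof of Theorem 2

### 6.1. Preliminaries

Since $|x|\phi\in L^2$, we have $\kappa\ge1$. Also $Q(\eta)=-\sigma<0$. Put

$$m=2Q(\eta,v)=-2\int\phi v,\qquad\mu=\|\phi\|_2^2-\|u_0\|_2^2.$$

Mass conservation and Lemma 5 with $\xi=\eta$ give, while $u(t)\in\mathcal U$,

$$m(t)=\mu+\|v(t)\|_2^2,\qquad c\,d(t)^2\le E(u_0)-E(\phi)+Cm(t)^2.\tag{18}$$

In particular, $d\le C|m|$ when $E\le E(\phi)$.

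Choose a radial $\tilde\psi\in C_c^\infty$ so close to $\eta$ in $\mathcal H$ that $Q(\tilde\psi)<0$, $\int\tilde\psi\phi>0$, and

$$|2Q(\tilde\psi,v)-m|\le\tfrac12|m|\qquad\text{for all }u\in\mathcal U\text{ with }E(u)\le E(\phi).$$

Let $\psi$ be the positive multiple of $\tilde\psi$ that is of type 1. Then

$$\lambda\text{ and }m\text{ have the same sign and comparable size when }E\le E(\phi).\tag{19}$$

Shrink $\varepsilon_0$ so that Lemma 5 holds for both $\eta$ and $\psi$. For $\delta_0$ small we then have $u_0\in\mathcal U$.

By (14) and dominated convergence, $\|b_R\phi\|_2=o(\tau(R))$. Since $|j|\le(\phi+|v|)|\theta|$, it follows that

$$|I_R|\le\tau(R)\big(e(R)+CR\|v\|_2\big)\,d,\qquad\text{where }e(R)\to0\text{ as }R\to\infty.\tag{20}$$

### 6.2. Proof of (a)

By time reversal it is enough to consider $t\ge0$. We have

$$|\mu|\le C\delta,\qquad E(u_0)-E(\phi)\le C\delta^2,\qquad\|v(0)\|_2\le\delta.$$

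Work on the maximal initial time interval on which $\|v(t)\|_2^2\le\delta$. By (18) and trapping, the solution stays in $\mathcal U$ there, and $d+|\lambda|\le C\delta$.

Let $R=a\delta^{-1/2}$, with $a\in(0,1)$ to be fixed. Below, $C$ is independent of $a$, and $o(\cdot)$ refers to $\delta\to0$ with $a$ fixed. Consider the outer mass

$$n(t)=\int(1-\chi(2r/R))|u|^2.$$

Local mass conservation gives $|n'|\le CR^{-1}\int_{R/2<r<R}|j|$. Since $\delta\le R^{-2}$, (13) implies

$$c\,\tau(R)|n'|\le I_R'+CR^{-2}.$$

By (20), $|I_R|\le\tau(R)(Ca+o(1))\delta$. Since $|x|\phi\in L^2$, we have $\int_{r>R/2}\phi^2=o(R^{-2})=o(\delta)$, and hence $n(0)=o(\delta)$. Integrating in time,

$$n(t)\le(Ca+o(1))\delta+\frac{Ct}{R^2\tau(R)}.$$

We have $v^2\le|u|^2+\phi^2$ pointwise. Splitting the integral at $r=R$ therefore gives

$$\|v(t)\|_2^2\le(1+R^2)d^2+n(t)+\int_{r>R}\phi^2\le\Big(Ca+o(1)+\frac{Ct}{a^2\tau(R)}\Big)\delta.$$

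Fix $a$ small, and then $\delta_0$ small. Since $\tau(R)\asymp\mathsf T(\delta)$, the right side is at most $\delta/2$ for $t\le c\,\mathsf T(\delta)$. By continuity, the interval contains $[0,c\,\mathsf T(\delta)]$. Lemma 6 now gives (a).

### 6.3. Proof of (b)

Fix a small $m_*\le R_0^{-2}$, and take $\delta_0$ so small that $m(0)<m_*$. Let $T\in(0,\infty]$ be the first time at which $m=m_*$. Up to time $T$ the solution exists and stays in $\mathcal U$. By (18),

$$m\ge\mu,\qquad\|v\|_2^2\le m,\qquad d\le Cm.$$

For $m_*$ small, (13) and (19) give

$$I_R'\ge cm-CR^{-2}.\tag{21}$$

As in Proposition 8, this shows that $T<\infty$.

**Claim.** *If $m\ge\nu>0$ on $[s,t]\subset[0,T]$ and $m(s),m(t)\le2\nu$, then $t-s\le C\,\mathsf T(\nu)$.*

To prove it, take $R=A\nu^{-1/2}$ with $A$ a large fixed constant. By (21), $I_R'\ge c\nu/2$ on $[s,t]$. By (20), $|I_R|\le C\nu\,\mathsf T(\nu)$ at both endpoints. The claim follows.

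Let $m$ attain its minimum $\nu_0\ge\mu$ on $[0,T]$ at time $t_0$. For $i\ge1$, let $t_i$ be the last time in $[0,T]$ at which $m\le2^i\nu_0$. Then $t_i=T$ once $2^i\nu_0\ge m_*$. If $t_i<T$, the claim applies to $[t_i,t_{i+1}]$ with $\nu=2^i\nu_0$. The interval $[0,t_0]$ is treated in the same way, using first times instead of last times.

The function $\tau(r)/r$ is nondecreasing for $r\ge R_0$. Hence

$$T\le C\sum_{i\ge0,\ 2^i\nu_0\le m_*}\mathsf T(2^i\nu_0)\le C\sum_{i\ge0}2^{-i/2}\,\mathsf T(\mu)\le C\,\mathsf T(\mu).$$

By (19), (17) and Sobolev's inequality, $\operatorname{dist}(u(T))\ge\varepsilon_*$.

### 6.4. Proof of (c) and of the last assertion

If $E(u_0)<E(\phi)$, then by (18) $m$ cannot vanish while $u\in\mathcal U$.

Suppose $m(0)<0$, that is, $\int\phi|u_0|>\int\phi^2$. Then $\mu\le m(t)<0$, so $|m(t)|\le C\delta$. By trapping the solution is global, with $d\le C\delta$ for all times. Lemma 6 gives the stated bound.

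Suppose $m(0)>0$. Then $0<\lambda(u_0)<\lambda_*$ by (19), for $\delta_0$ small. Proposition 8 and (17) give escape in both time directions.

Finally, the datum $u_0=\phi-\delta\psi/\|\psi\|_{H^1}$ has $E(u_0)<E(\phi)$ and $\mu\asymp\delta$. By (b), it reaches distance $\varepsilon_*$ within time $C\,\mathsf T(\delta)$. By (a), no radial perturbation of size $\delta$ does so before time $c\,\mathsf T(\delta)$, provided $C\sqrt{\delta_0}<\varepsilon_*$. ∎

## 7. Positive slope occurs in every dimension

For $N=1$, the hypotheses of Theorem 2 hold for (1) exactly when $2p+q<7$ [H, KLT, FH2].

For general $N$, take $q=2p-1$ and $\alpha>\max(N-2,\frac N2+1)$. The ground state is then explicit [DD]. After rescaling $x$ and $u$, which preserves the sign of $\sigma$,

$$\phi=Y^{-\alpha/2},\qquad Y=1+r^2,\qquad f(s)=\alpha(\alpha+2-N)s^p-\alpha(\alpha+2)s^q.$$

Using $\Delta Y^{-a}=2a(2a+2-N)Y^{-a-1}-4a(a+1)Y^{-a-2}$, one checks that

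$$\eta=-\frac{\phi}{2(3\alpha+2-2N)}\Big[Y+\frac{4(\alpha+1)}{\alpha+2-N}\Big(1-\frac2Y\Big)\Big].$$

Since $\int Y^{-a-1}=(1-\frac N{2a})\int Y^{-a}$, the slope $\sigma$ has the sign of

$$\frac{4(\alpha+1)(\alpha-N)}{\alpha(\alpha+2-N)}-\frac{2(\alpha-1)}{2\alpha-2-N}.$$

For $N=3$ this recovers the threshold found in [L]. For each fixed $N$ the expression tends to $3$ as $p\downarrow1$. So in every dimension there are exponents to which Theorem 2 applies, and for which Theorem 1 shows that the negative slope condition is not necessary.

We have not determined the lifetime when $\sigma=0$ or under nonradial perturbations, nor the fate of the solutions after they leave the orbit.

## References

[BBL] R. Benguria, H. Brezis, E. H. Lieb, *The Thomas–Fermi–von Weizsäcker theory of atoms and molecules*, Comm. Math. Phys. 79 (1981).

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

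[DD] M. Del Pino, J. Dolbeault, *Best constants for Gagliardo–Nirenberg inequalities and applications to nonlinear diffusions*, J. Math. Pures Appl. 81 (2002).

[FH1] N. Fukaya, M. Hayashi, *Instability of algebraic standing waves for nonlinear Schrödinger equations with double power nonlinearities*, Trans. Amer. Math. Soc. 374 (2021); arXiv:2001.08488.

[FH2] N. Fukaya, M. Hayashi, *Instability of stationary solutions for double power nonlinear Schrödinger equations in one dimension*, arXiv:2304.14337.

[FH3] N. Fukaya, M. Hayashi, *Instability theory of stationary solutions for nonlinear Schrödinger equations*, arXiv:2610.39830.

[GSS] M. Grillakis, J. Shatah, W. Strauss, *Stability theory of solitary waves in the presence of symmetry I*, J. Funct. Anal. 74 (1987).

[H] M. Hayashi, *Sharp thresholds for stability and instability of standing waves in a double power nonlinear Schrödinger equation*, arXiv:2112.07540.

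[KLT] P. Kfoury, S. Le Coz, T.-P. Tsai, *Analysis of stability and instability for standing waves of the double power one dimensional nonlinear Schrödinger equation*, arXiv:2112.06529.

[L] H. Luo, *Uniqueness of positive normalized solutions for the double-power nonlinear Schrödinger equation in $\mathbb R^3$*, arXiv:2611.38524.

[LL] E. Lenzmann, M. Lewin, *Dynamical ionization bounds for atoms*, Anal. PDE 6 (2013).

[MAKL] R. W. Micallef, V. V. Afanasjev, Yu. S. Kivshar, J. D. Love, *Optical solitons with power-law asymptotics*, Phys. Rev. E 54 (1996).

[MR] F. Merle, P. Raphaël, *On a sharp lower bound on the blow-up rate for the $L^2$ critical nonlinear Schrödinger equation*, J. Amer. Math. Soc. 19 (2006).

[SS] J. Shatah, W. Strauss, *Instability of nonlinear bound states*, Comm. Math. Phys. 100 (1985).

[SWY] J. Shen, Y. Wu, C. Yang, *Orbital stability of solitary wave solutions of the derivative nonlinear Schrödinger equation in the endpoint case*, arXiv:2610.15507.

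[T] T. Tao, *A global compact attractor for high-dimensional defocusing non-linear Schrödinger equations with potential*, Dyn. Partial Differ. Equ. 5 (2008).
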